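\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bR}{\mathbf R}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\chgr}{\operatorname{ch}_{\mathrm{gr}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tilting modules and restriction to diagonals]{Tilting modules for $\mathfrak{sl}_2[t]$ and restriction to diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Chari proved that, up to grade shift, the indecomposable tilting modules for $\slt[t]$ are the exterior powers of $\C^2\otimes\C[t]$. We give a short and elementary proof. We view the exterior power as a space of vector valued polynomials and filter it by the diagonals on which they vanish. Division by two Vandermonde determinants identifies each quotient with a direct sum of global Weyl modules. The filtration by dual local Weyl modules comes from a pairing between symmetric and alternating tensors. No extension groups or character formulae are used, and the multiplicities can be read off from the construction.
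\end{abstract}

\maketitle

\section{Introduction}

Graded representations of the current algebra $\slt[t]$ have a tilting theory, developed by Bennett and Chari in \cite{BC1}. The standard objects are the global Weyl modules $W(\lambda,r)$ and the costandard objects are the duals of the local Weyl modules $W_{\loc}(\lambda,r)$; here $\lambda$ is a non--negative integer and $r\in\Z$. A module is tilting if it has a filtration of each kind. The indecomposable tilting modules $T(\lambda,r)$ were constructed abstractly in \cite{BC1}, and the main theorem of \cite{BC2} identifies them with grade shifts of $\wedge^\lambda W(1)$.

The longest part of the proof in \cite{BC2} concerns the filtration by global Weyl modules. Such a filtration is first found on $W(\lambda)\otimes W(1)$, by using Garland's identities to bound certain spaces of homomorphisms and comparing graded characters. An $\operatorname{Ext}$--vanishing criterion then passes the property to $W(1)^{\otimes\lambda}$ and to its summands. The rest of that proof uses the results of \cite{BCGM} on maps between global Weyl modules and the realization of local Weyl modules as affine Demazure modules. Feigin, Khoroshkin and Makedonskyi \cite{FKM} later obtained global Weyl filtrations on exterior powers in type $A$ from a Schur--Weyl duality for current algebras, in the framework of highest weight categories and Kato modules.

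In this paper we write both filtrations down, and need none of these tools. An element of $\wedge^\lambda W(1)$ is an alternating polynomial map $\C^\lambda\to(\C^2)^{\otimes\lambda}$. Since $\wedge^2\C^2$ is the trivial representation, setting two variables equal removes two tensor factors. Since $\wedge^3\C^2=0$, setting three variables equal gives zero. These two remarks produce the filtration by global Weyl modules. We quote only two theorems about current algebras, both of which are also taken as known in \cite{BC2}. One is the description of $W(\lambda)$ and $W_{\loc}(\lambda)$ by symmetric powers \cite{CP,FL}. The other is the theorem of \cite{BC1} which defines $T(\lambda,r)$.

We close with some remarks on the sources of the argument. Filtering a space of polynomials by restriction to diagonals is a method of Feigin and Stoyanovsky \cite{FS}, often called the Gordon filtration. Its application to $\wedge^\lambda W(1)$ in Section \ref{global} is, as far as we know, new. The duality in Section \ref{dual} is not new. It was proved for $\mathfrak{gl}_N[t]$ by Rim\'anyi, Schechtman, Tarasov and Varchenko \cite[Section 3.4]{RSTV} using Poincar\'e duality on partial flag varieties, and a version for characters is in \cite{BJ}. We prove it by exhibiting a triangular matrix. For indecomposability we follow \cite{BC2}, with a Vandermonde determinant in place of \cite{BCGM}. The separate result of \cite{BC2} on tensor products of global Weyl modules is neither used nor reproved here.

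\section{Preliminaries}

\subsection{} Vector spaces are complex and $\Z_+$ is the set of non--negative integers. Statements are referred to by the number of the subsection containing them. For a graded space $U=\bigoplus_{k\in\Z}U[k]$, the shift $\tau_r^*U$ and the graded dual $U^*$ are given by
\[(\tau_r^*U)[k]=U[k-r],\qquad U^*[k]=U[-k]^*.\]
Let $x,y,h$ be the usual basis of $\slt$, and grade $\slt[t]=\slt\otimes\C[t]$ by powers of $t$. The $\mu$--eigenspace of $h$ in a module $U$ is written $U_\mu$. Let $V=\C^2$ be the natural representation, with basis $e_1,e_2$ of weights $1,-1$.

\subsection{} For $\lambda\in\Z_+$, let $\bR_\lambda=\C[t_1,\dots,t_\lambda]$, let $\bA_\lambda$ be its subring of symmetric polynomials, and let $\bI_\lambda\subset\bA_\lambda$ be the ideal of those with zero constant term. The Hilbert series of $\bA_\lambda$ is $(1:u)_\lambda=\prod_{i=1}^\lambda(1-u^i)^{-1}$. Set
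\[\Delta=\Delta(t_1,\dots,t_\lambda)=\prod_{i<j}(t_i-t_j),\qquad a_\lambda=\deg\Delta=\binom\lambda2,\]
where empty products are $1$. A polynomial, scalar or vector valued, which vanishes whenever two of the variables $t_1,\dots,t_\lambda$ are equal is divisible by $\Delta$.

\subsection{} Let $V[t]=V\otimes\C[t]$. We identify $V[t]^{\otimes\lambda}$ with $V^{\otimes\lambda}\otimes\bR_\lambda$, the space of polynomial maps $\C^\lambda\to V^{\otimes\lambda}$. Writing $a^{(i)}$ for the action of $a\in\slt$ on the $i$--th factor of $V^{\otimes\lambda}$, we have
\begin{equation}\label{action}(a\otimes t^r)F=\sum_{i=1}^\lambda t_i^r\,a^{(i)}F,\qquad F\in V[t]^{\otimes\lambda}.\end{equation}
This action commutes with multiplication by any element of $\bR_\lambda$. The group $S_\lambda$ permutes tensor factors and variables simultaneously. The idempotents
\[\pi_+=\frac1{\lambda!}\sum_{\sigma\in S_\lambda}\sigma,\qquad \pi_-=\frac1{\lambda!}\sum_{\sigma\in S_\lambda}\sgn(\sigma)\sigma\]
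commute with $\slt[t]$ and with $\bA_\lambda$, and their images are $S^\lambda V[t]$ and $\wedge^\lambda V[t]$.

\section{The main results}

\subsection{}\label{sym} We work with graded $\slt[t]$--modules which have finite--dimensional graded pieces, grades bounded below and finitely many weights. Morphisms have degree zero.

For $\lambda\in\Z_+$, the global Weyl module $W(\lambda)$ has one generator $w_\lambda$, of grade zero, and relations
\[(x\otimes\C[t])w_\lambda=0,\qquad hw_\lambda=\lambda w_\lambda,\qquad y^{\lambda+1}w_\lambda=0.\]
Adding the relations $(h\otimes t\C[t])w_\lambda=0$ gives the local Weyl module $W_{\loc}(\lambda)$. Their shifts by $\tau_r^*$ are $W(\lambda,r)$ and $W_{\loc}(\lambda,r)$. The next theorem is due to Chari and Pressley \cite[Section 6]{CP} for the loop algebra. The form we use is in \cite[Section 2.1, Theorems 3 and 4]{FL}.

\begin{thm} The assignment $w_\lambda\mapsto e_1^{\otimes\lambda}\otimes1$ gives isomorphisms
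\[W(\lambda)\cong S^\lambda V[t],\qquad W_{\loc}(\lambda)\cong S^\lambda V[t]\big/(S^\lambda V[t])\bI_\lambda.\]
\end{thm}

From now on we write $W(1)$ for $V[t]$.

\subsection{}\label{tilt} A \emph{global Weyl filtration} of a module $U$ is a finite chain of submodules from $0$ to $U$ in which each quotient is a direct sum, possibly infinite, of grade shifts of one global Weyl module. A \emph{dual Weyl filtration} is a finite or infinite chain $U=U^0\supset U^1\supset\cdots$ with zero intersection, in which each quotient has the form $W_{\loc}(\mu,r)^*$. We call $U$ \emph{tilting} if it has both. The modules $T(\lambda,r)$ are defined by the following result, which is \cite[Theorem 2.7]{BC1} after taking graded duals.

\begin{thm} For $\lambda\in\Z_+$ and $r\in\Z$ there is, up to isomorphism, exactly one indecomposable tilting module $T=T(\lambda,r)$ whose weights lie in $\{\lambda,\lambda-2,\dots,-\lambda\}$ and which satisfies $\dim T[r]_\lambda=1$ and $T[k]_\lambda=0$ for $k<r$.
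\end{thm}

\subsection{}\label{main} Our aim is to prove the main theorem of \cite{BC2}.

\begin{thm} For all $\lambda\in\Z_+$ we have $T(\lambda,a_\lambda)\cong\wedge^\lambda W(1)$. Hence every $T(\lambda,r)$ is a free right $\bA_\lambda$--module, for an action commuting with that of $\slt[t]$.
\end{thm}

\subsection{}\label{steps} For the rest of the paper we fix $\lambda$ and put $M=\wedge^\lambda W(1)$. The proof has three steps, which we collect in one statement.

\begin{prop}\leavevmode
\begin{enumerate}
\item[(i)] The module $M$ is indecomposable.
\item[(ii)] The module $M$ is free over $\bA_\lambda$, and $M/M\bI_\lambda\cong\tau^*_{a_\lambda}(W_{\loc}(\lambda)^*)$. Moreover, $M$ has a dual Weyl filtration.
\item[(iii)] There are submodules $0=K_0\subset K_1\subset\dots\subset K_{\lfloor\lambda/2\rfloor+1}=M$ with
\[K_{s+1}/K_s\cong\tau^*_{a_\lambda-s(\lambda-s)}\bigl(\bA_s\otimes W(\lambda-2s)\bigr),\]
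where $\slt[t]$ acts trivially on $\bA_s$. In particular, $M$ has a global Weyl filtration.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are proved in Section \ref{dual} and part (iii) in Section \ref{global}.

\subsection{} We deduce Theorem \ref{main}. By the proposition, $M$ is an indecomposable tilting module. Its weights are among those of $V^{\otimes\lambda}$. An element $e_1^{\otimes\lambda}\otimes f$ lies in $M$ exactly when $f$ is alternating, so
\begin{equation}\label{top}M_\lambda=e_1^{\otimes\lambda}\otimes\Delta\bA_\lambda.\end{equation}
The lowest graded piece of this space is one--dimensional and has grade $a_\lambda$. Theorem \ref{tilt} now gives $T(\lambda,r)\cong\tau^*_{r-a_\lambda}M$ for all $r$, and this module is free over $\bA_\lambda$ by part (ii).\qed

\subsection{} Parts (ii) and (iii) also give the two formulae of \cite{BC2} for the graded character $\chgr U=\sum_k u^k\operatorname{ch}U[k]$ of a tilting module, with no further calculation.

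\begin{cor} We have
\[\chgr T(\lambda,0)=(1:u)_\lambda\,\chgr W_{\loc}(\lambda)^*=\sum_{s=0}^{\lfloor\lambda/2\rfloor}u^{-s(\lambda-s)}(1:u)_s\,\chgr W(\lambda-2s).\]
\end{cor}

\section{Indecomposability and the filtration by dual local Weyl modules}\label{dual}

\subsection{} We prove Proposition \ref{steps}(i). Let $M=U\oplus U'$, where $U$ and $U'$ are graded submodules. The line $M[a_\lambda]_\lambda$ lies in one of the two, say in $U$. On the space \eqref{top}, the element $h\otimes t^r$ acts as multiplication by $t_1^r+\dots+t_\lambda^r$. These power sums generate $\bA_\lambda$, so $M_\lambda\subset U$ and $U'_\lambda=0$.

Suppose that $U'\ne0$, and choose a non--zero $F\in U'$ of maximal weight. Then
\[\sum_{i=1}^\lambda t_i^r\,x^{(i)}F=(x\otimes t^r)F=0,\qquad 0\le r<\lambda.\]
The matrix $(t_i^r)$ has determinant $\pm\Delta\neq0$, so $x^{(i)}F=0$ for every $i$. Thus $F\in e_1^{\otimes\lambda}\otimes\bR_\lambda$ has weight $\lambda$, a contradiction.\qed

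\subsection{}\label{coinv} For $f\in\bR_\lambda$, put
\[\partial f=\Delta^{-1}\sum_{\sigma\in S_\lambda}\sgn(\sigma)\,\sigma f\in\bA_\lambda,\]
and let $\epsilon(f)$ be the constant term of $\partial f$. The map $\partial$ is $\bA_\lambda$--linear of degree $-a_\lambda$. Hence $\epsilon$ vanishes on $\bR_\lambda\bI_\lambda$ and in all grades other than $a_\lambda$. Also, $\epsilon(\sigma f)=\sgn(\sigma)\epsilon(f)$. The following lemma is classical, and the basis used in its proof is E.~Artin's.

\begin{lem} The ring $\bR_\lambda$ is free of finite rank over $\bA_\lambda$, and the form $(f,g)\mapsto\epsilon(fg)$ is non--degenerate on $\bR_\lambda/\bR_\lambda\bI_\lambda$.
\end{lem}

\begin{proof} Let $\delta=(\lambda-1,\dots,1,0)$ and let $B$ be the set of $\alpha\in\Z_+^\lambda$ with $\alpha_i\le\delta_i$ for all $i$. The variable $t_i$ is a root of the monic polynomial
\[\prod_{j\ge i}(X-t_j)=\prod_{j}(X-t_j)\Big/\prod_{j<i}(X-t_j),\]
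which has degree $\delta_i+1$ and, by long division, coefficients in $\bA_\lambda[t_1,\dots,t_{i-1}]$. So the monomials $t^\alpha$, $\alpha\in B$, span $\bR_\lambda$ over $\bA_\lambda$.

We have $\epsilon(t^\delta)=1$. If $\epsilon(t^\gamma)\neq0$, then the entries of $\gamma$ are distinct with sum $a_\lambda$. In that case $\gamma$ is a rearrangement of $\delta$, and $\gamma\le\delta$ in the lexicographic order. For $\alpha,\beta\in B$ it follows that $\epsilon(t^\alpha t^{\delta-\beta})$ is $1$ if $\alpha=\beta$ and $0$ if $\alpha>\beta$. This matrix is unitriangular, which proves non--degeneracy. The determinant of $\bigl(\partial(t^\alpha t^{\delta-\beta})\bigr)$ has constant term $1$, so the $t^\alpha$ are also linearly independent over $\bA_\lambda$.
\end{proof}

\subsection{} We prove the isomorphism in Proposition \ref{steps}(ii). Set
\[E=W(1)^{\otimes\lambda}/W(1)^{\otimes\lambda}\bI_\lambda=V^{\otimes\lambda}\otimes(\bR_\lambda/\bR_\lambda\bI_\lambda).\]
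Since $\pi_\pm$ are $\bA_\lambda$--linear idempotents, we have $\pi_-E\cong M/M\bI_\lambda$ and, by Theorem \ref{sym}, $\pi_+E\cong W_{\loc}(\lambda)$. Let $(\ ,\ )$ be the $\lambda$--th tensor power of an $\slt$--invariant symplectic form on $V$. By Lemma \ref{coinv},
\[\langle v\otimes f,v'\otimes g\rangle=(v,v')\,\epsilon(fg)\]
is a non--degenerate form on the finite--dimensional space $E$, pairing grade $k$ with grade $a_\lambda-k$. It is $\slt[t]$--invariant, because each operator $t_i^ra^{(i)}$ in \eqref{action} is skew--adjoint. It also satisfies $\langle\sigma F,\sigma G\rangle=\sgn(\sigma)\langle F,G\rangle$, and therefore
\[\langle\pi_-F,G\rangle=\langle F,\pi_+G\rangle.\]
So the form restricts to a perfect pairing of $\pi_-E$ with $\pi_+E$, and $M/M\bI_\lambda\cong\tau^*_{a_\lambda}(W_{\loc}(\lambda)^*)$.

\subsection{} We finish the proof of Proposition \ref{steps}(ii). By Lemma \ref{coinv}, $W(1)^{\otimes\lambda}$ is free of finite rank over $\bA_\lambda$. Its graded summand $M$ is then free by the graded Nakayama lemma.

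List a homogeneous basis $b_0,b_1,\dots$ of $\bA_\lambda$ in order of weakly increasing degree, and let $J_n$ be the span of the $b_j$ with $j\ge n$. Then $\bI_\lambda J_n\subset J_{n+1}$. So $J_n$ is an ideal and $J_n/J_{n+1}\cong\tau^*_{\deg b_n}(\bA_\lambda/\bI_\lambda)$. As $M$ is free,
\[MJ_n/MJ_{n+1}\cong\tau^*_{\deg b_n}(M/M\bI_\lambda)\cong W_{\loc}(\lambda,-a_\lambda-\deg b_n)^*.\]
Finally, $MJ_0=M$, and each graded piece of $M$ meets $MJ_n$ trivially for large $n$. The submodules $MJ_n$ thus form a dual Weyl filtration.\qed

\section{The filtration by global Weyl modules}\label{global}

In this section we prove Proposition \ref{steps}(iii), viewing elements of $M$ as maps $\C^\lambda\to V^{\otimes\lambda}$.

\subsection{}\label{restrict} Let $K_s$ consist of those $F\in M$ which vanish at every point of $\C^\lambda$ having $s$ disjoint pairs of equal coordinates. Every point has this property when $s=0$, and none does when $2s>\lambda$. Hence
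\[0=K_0\subset K_1\subset\dots\subset K_{\lfloor\lambda/2\rfloor+1}=M.\]
Fix $0\le s\le\lfloor\lambda/2\rfloor$, and put
\[m=\lambda-2s,\qquad\bz=(z_1,\dots,z_s),\qquad\bt=(t_{2s+1},\dots,t_\lambda),\qquad\omega=e_1\otimes e_2-e_2\otimes e_1.\]
The $V^{\otimes m}$--valued polynomials in $\bz,\bt$ form the graded module $\C[\bz]\otimes W(1)^{\otimes m}$, where $\slt[t]$ acts on the second factor only. We regard $\bA_s$ as a subring of $\C[\bz]$.

\begin{lem}\leavevmode
\begin{enumerate}
\item[(i)] Every $F\in M$ vanishes at all points having three equal coordinates.
\item[(ii)] The formula
\begin{equation}\label{rho}F(z_1,z_1,\dots,z_s,z_s,\bt)=\omega^{\otimes s}\otimes(\rho_sF)(\bz,\bt)\end{equation}
defines a morphism $\rho_s:M\to\bA_s\otimes\wedge^mW(1)$ of graded $\slt[t]$--modules, with kernel $K_s$.
\end{enumerate}
\end{lem}

\begin{proof} If $p\in\C^\lambda$ has $p_i=p_j$, then $F(p)$ changes sign when its $i$--th and $j$--th tensor factors are exchanged. Since $\wedge^3V=0$, this gives (i). Since $\wedge^2V=\C\omega$, it also shows that \eqref{rho} holds for a unique polynomial $\rho_sF$.

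Exchanging two of the pairs $(2i-1,2i)$, $1\le i\le s$, is an even permutation and fixes $\omega^{\otimes s}$, so $\rho_sF$ is symmetric in $\bz$. Permutations of the last $m$ indices act on $F$, and hence on $\rho_sF$, by their sign. Thus $\rho_sF\in\bA_s\otimes\wedge^mW(1)$.

After the substitution in \eqref{rho}, the first $2s$ terms of \eqref{action} combine into the operators $z_i^r(a^{(2i-1)}+a^{(2i)})$. These contribute zero because $\omega$ is $\slt$--invariant. So $\rho_s$ commutes with $\slt[t]$, and it clearly preserves grades. Its kernel is $K_s$, because the zero set of $F$ is stable under $S_\lambda$.
\end{proof}

\subsection{}\label{image} We now compute the image of $K_{s+1}$. Let $\Delta(\bz,\bt)$ be the Vandermonde product in all $s+m$ variables, and set
\[D=\Delta(\bz,\bt)\,\Delta(\bz).\]
This polynomial is symmetric in $\bz$ and alternating in $\bt$.

\begin{prop} We have $\rho_s(K_{s+1})=D\cdot\bigl(\bA_s\otimes S^mW(1)\bigr)$.
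\end{prop}

\begin{proof} Let $F\in K_{s+1}$. By Lemma \ref{restrict}(i), $\rho_sF$ vanishes when some $z_i$ equals any other variable. By the definition of $K_{s+1}$, it vanishes when two of the variables $\bt$ are equal. Hence it is divisible by $\Delta(\bz,\bt)$. The quotient is alternating in $\bz$, and so is divisible by $\Delta(\bz)$. Thus $\rho_sF=DG$ for a polynomial $G$. The group $S_s\times S_m$ acts on $\rho_sF$ and on $D$ by the same character, so it fixes $G$. This says that $G\in\bA_s\otimes S^mW(1)$.

For the reverse inclusion, let $b\in\bA_s$ and put
\begin{gather*}
v=(e_1\otimes e_2)^{\otimes s}\otimes e_1^{\otimes m},\\
f=\Delta(t_1,t_3,\dots,t_{2s-1},\bt)\,\Delta(t_2,t_4,\dots,t_{2s})\,b(t_2,t_4,\dots,t_{2s}).
\end{gather*}
The stabilizer $H\cong S_{s+m}\times S_s$ of $v$ in $S_\lambda$ acts on $f$ by the sign character. Hence
\[F=\sum_{\sigma\in S_\lambda/H}\sgn(\sigma)\,\sigma(v\otimes f)\]
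is a well--defined element of $M$. It has weight $m$, and its coefficient at the basis tensor $v$ is $f$.

If $m\ge2$, then $\rho_{s+1}F=0$, since the weights of the target of $\rho_{s+1}$ are at most $m-2$. If $m<2$, then $K_{s+1}=M$. In both cases $F\in K_{s+1}$. Next, $\rho_sF$ has weight $m$ and so is a polynomial multiple of $e_1^{\otimes m}$. Comparing coefficients of $v$ in \eqref{rho} gives
\[\rho_sF=D\,b(\bz)\,e_1^{\otimes m}.\]
By Theorem \ref{sym}, $e_1^{\otimes m}$ generates $S^mW(1)$. Multiplication by $Db(\bz)$ commutes with $\slt[t]$, so the submodule $\rho_s(K_{s+1})$ contains $Db(\bz)\,S^mW(1)$. As $b$ was arbitrary, the proof is complete.
\end{proof}

\subsection{} Multiplication by $D$ is injective, commutes with $\slt[t]$, and raises grades by
\[\deg D=\binom{\lambda-s}2+\binom s2=a_\lambda-s(\lambda-s).\]
By Lemma \ref{restrict}(ii) and Proposition \ref{image}, the map $F\mapsto D^{-1}\rho_sF$ therefore induces an isomorphism
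\[K_{s+1}/K_s\cong\tau^*_{a_\lambda-s(\lambda-s)}\bigl(\bA_s\otimes S^mW(1)\bigr).\]
Since $S^mW(1)\cong W(\lambda-2s)$, a homogeneous basis of $\bA_s$ writes the right hand side as a direct sum of grade shifts of $W(\lambda-2s)$. This proves Proposition \ref{steps}(iii), and with it Theorem \ref{main}.\qed

\end{document}
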